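\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\spc}{\operatorname{sp}}

\begin{document}

\title[Higher order uniformity of $L(\frac12,\chi)$]{Higher order uniformity of the moments of $L(\frac{1}{2},\chi)$ in the hyperelliptic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

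\begin{abstract}
We show that every integer power of the central value $L(1/2,\chi_D)$, viewed as a function of $D\in\F_q[x]$, agrees with a short Dirichlet polynomial up to an error that is small in the Gowers norm of any given order. The field is fixed, and large in terms of the power and the order. We deduce asymptotic formulas with a power saving for all joint moments of central values along arithmetic progressions of discriminants and along other linear patterns. We also show that the moments do not correlate with polynomial phases, apart from those that already correlate with a linear phase.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how the central values of quadratic Dirichlet $L$--functions over $\F_q[x]$ interact with the additive structure of the set of discriminants. A typical sum that we evaluate is
$$\sum_{D,H} L\big(\tfrac12,\chi_{D}\big)^{k_1}L\big(\tfrac12,\chi_{D+H}\big)^{k_2}\cdots L\big(\tfrac12,\chi_{D+(t-1)H}\big)^{k_t}.$$
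Throughout, $q$ is a power of an odd prime $p$ and $n=2g+1$. We write $\M_n$ for the monic polynomials of degree $n$, $\Hy_n$ for the square-free ones among them, and $\Po_n$ for the polynomials of degree less than $n$.

A \emph{pattern} is a list of distinct linear forms with coefficients in $\F_q$,
$$D_i=D+a_{i1}H_1+\dots+a_{ir}H_r\qquad(1\le i\le t).$$
It has \emph{order at most $s$} if for each $i$ the other forms can be divided into at most $s$ classes, none of which has $D_i$ in its linear span. Every pattern has order at most $t$. Our results are the following.

\begin{theorem}\label{patterns}
Given $k,s\ge1$, there is a $q_0(k,s)$ such that the following holds for all odd $q\ge q_0(k,s)$. For any pattern of order at most $s$ and any integers $1\le k_1,\dots,k_t\le k$, there is a $\delta>0$ with
$$\frac1{q^{n(r+1)}}\sum_{\substack{D\in\M_n,\ H_1,\dots,H_r\in\Po_n\\ D_1,\dots,D_t\in\Hy_n}}\ \prod_{i=1}^tL\big(\tfrac12,\chi_{D_i}\big)^{k_i}=R(n)+O(q^{-\delta n}).$$
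Here $R$ is the polynomial of degree $\sum_ik_i(k_i+1)/2$ given by \eqref{R}.
\end{theorem}

\begin{theorem}\label{phases}
Let $q\ge q_0(k,s)$ be odd. Let $\phi(D)=e^{2\pi i\Phi(D)/p}$, where $\Phi:\M_n\to\F_p$ is a polynomial of degree less than $s$ in the $\F_p$--coordinates of $D$, and let $\eta$ be the largest absolute value of a Fourier coefficient of $\phi$. Then, uniformly in $\Phi$,
$$\frac1{q^n}\sum_{D\in\Hy_n}L\big(\tfrac12,\chi_D\big)^k\phi(D)\ll n^{A}\eta^{\delta},$$
where $A$ and $\delta>0$ depend only on $k$ and $s$.
\end{theorem}

For example, write $D=x^n+\sum_{j<n} a_jx^j$. Theorem \ref{phases} shows that the $k^{\text{th}}$ moment is shared equally, with a power saving, among the $q$ level sets of the Rudin--Shapiro form $a_0a_1+a_1a_2+\dots+a_{n-2}a_{n-1}$.

Both theorems come from a statement about the Frobenius classes $\Theta_D\subset\operatorname{USp}(2g)$. For a partition $\lambda$ with $\ell(\lambda)\le g$ parts, let $\spc_\lambda$ be the irreducible character of highest weight $\lambda$. Put $f_\lambda(D)=\spc_\lambda(\Theta_D)$ for $D\in\Hy_n$, and $f_\lambda(D)=0$ on the rest of $\M_n$.

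\begin{theorem}\label{gowers}
Let $k\ge1$ and $s\ge2$. There is a $\delta=\delta(k,s)>0$ such that for all odd $q\ge q_0(k,s)$,
$$\|f_\lambda\|_{U^s}\ll q^{-\delta|\lambda|},$$
uniformly in $n$ and in the partitions $\lambda$ with $\lambda_1\le k$. Here $\|\cdot\|_{U^s}$ is the Gowers norm on $\M_n$.
\end{theorem}

The case $t=1$ of Theorem \ref{patterns} is the moment problem for the hyperelliptic ensemble. Andrade and Keating computed the first moment \cite{ak1}. Adapting the recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{cfkrs}, they conjectured in \cite{ak2} that the $k^{\text{th}}$ moment is asymptotic to an explicit polynomial in $n$ of degree $k(k+1)/2$. Florea obtained the second and third moments with a power saving \cite{florea23}, and the leading terms of the fourth \cite{florea4}. For $q$ large in terms of $k$, the conjecture follows from the stable homology computation of Bergstr\"om, Diaconu, Petersen and Westerland \cite{bdpw} and the uniform stability theorem of Miller, Patzt, Petersen and Randal-Williams \cite{mpprw}. Wang \cite{wang} extended this to ratios, and Ma \cite{ma} proved vanishing lines for other coefficient systems on the braid groups.

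These topological results concern a single configuration space. The sum in Theorem \ref{patterns} lives on the complement of $t$ different discriminant hypersurfaces, and the twist in Theorem \ref{phases} is wildly ramified, so neither sum is computed by the homology of a braid group. We use the theorem of \cite{mpprw} only locally, at polynomials with a root of very high multiplicity.

The deduction of counting theorems from Gowers uniformity follows Green and Tao \cite{gt}. For the M\"obius function over $\F_q[x]$, Bienvenu and L\^e \cite{bl} treated linear and quadratic phases. That work depends on multiplicativity, which central values do not have. Fouvry, Kowalski and Michel \cite{fkm} bounded the Gowers norms of trace functions in one variable over a growing field. In our problem the field is fixed, the number of variables grows, and the rank of the sheaf is exponential in the number of variables.

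We do not remove the assumption that $q$ is large. The Andrade--Keating conjecture for all $k$ over one fixed field remains open, and we prove nothing new about it. Note, however, that $q_0$ does not depend on $t$, so one field serves for products of arbitrarily many central values along patterns of bounded order.

\section{Background and setup of the problem}

We write $d(f)$ for the degree of $f$ and $|f|=q^{d(f)}$. The letter $P$ denotes a monic irreducible polynomial, and $\E$ denotes an average. Implied constants may depend on $q,k,s$, the pattern and $\epsilon$. The letter $C$ denotes a constant that may change from line to line. It depends on $k,s,t$, but \emph{not on $q$ or $n$}.

Fix a nontrivial additive character $\psi$ of $\F_q$. For a function $f$ on $\M_n$ and a linear functional $\xi$ on $\Po_n$, put
$$\widehat f(\xi)=\E_{D\in\M_n}f(D)\psi(\xi(D-x^n)).$$
For real $f$ and $h\in\Po_n^s$, put
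$$\Delta_hf(D)=\prod_{\omega\in\{0,1\}^s}f(D+\omega\cdot h),\qquad \|f\|_{U^s}^{2^s}=\E_{h}\E_D\,\Delta_hf(D).$$
These seminorms increase with $s$.

\subsection{Basic facts about $L$--functions and sheaves}
For monic $D$ let $\chi_D(f)=(D/f)$ and $\Lc(u,\chi_D)=\sum_{f\text{ monic}}\chi_D(f)u^{d(f)}$. If $D\in\Hy_n$, then
$$\Lc(u,\chi_D)=\det(1-u\sqrt q\,\Theta_D),\qquad L\big(\tfrac12,\chi_D\big)=\Lc(q^{-1/2},\chi_D).$$
The Riemann hypothesis for curves gives the Lindel\"of bound (see \cite[Theorem 3.3]{at})
\begin{equation}\label{lindelof}
\Lc(u,\chi_D)\ll q^{\epsilon n}\qquad(|u|=q^{-1/2}).
\end{equation}

We use $\overline{\mathbb Q}_2$--sheaves and fix an isomorphism $\overline{\mathbb Q}_2\cong\mathbb C$. Cohomology is always taken over $\overline\F_q$. We identify $\Sym^n\PP^1=\PP^n$ with the nonzero polynomials of degree at most $n$ up to scaling; a polynomial of degree $n-i$ has an $i$--fold root at $\infty$. The monic polynomials of degree $n$ form the chart $\A^n$, and the square-free ones form an open subset $U_n$.

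For odd $n$, the first cohomology of the curves $y^2=D(x)$ is a lisse sheaf of rank $n-1$ on $U_n$ over $\mathbb Z[1/2]$. We call it $\V$, or $\V(D)$ when we wish to show the polynomial. Over $\F_q$ we normalize it to have weight $0$. Let $\V_\lambda$ be the sheaf associated with the irreducible representation $V_\lambda$ of $\Sp_{n-1}$, so that its trace function is $f_\lambda$. The $2$--torsion of the Jacobian is generated by the Weierstrass points. Hence $\V$ has pro-$2$ geometric monodromy once the roots of $D$ are ordered, which is our reason for working at the prime $2$.

From \cite[\S\S4.1--4.2]{bbd} we use Artin's vanishing theorem, the fact that $j_!$ and $Rj_*$ preserve perversity when $j$ is an affine open immersion, and the K\"unneth formula for $Rj_*$.

\subsection{Preliminary lemmas}
The first lemma contains all that we need from homological stability.

\begin{lemma}\label{stability}
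Let $e$ be odd, let $a\in\overline\F_q$, and let $j:U_e\to\A^e$ be the inclusion. If $\ell(\mu)\ge2$, then the stalk of $R^ij_*\V_\mu$ at $(x-a)^e$ vanishes for $i<\ell(\mu)/17$.
\end{lemma}

\begin{proof}
In \cite{mpprw} a representation $V_\mu(e-1)$ of the braid group $B_e$ is defined for every $e$. It is zero if $e<2\ell(\mu)$, and for odd $e$ it is the monodromy representation of $\V_\mu$ over $\mathbb C$. Theorem 1.4 of that paper states that
$$H_i\big(B_e,B_{e-1};V_\mu(e-1),V_\mu(e-2)\big)=0\qquad\text{for } i<\tfrac1{17}\big(e-\max(2,\ell(\mu))\big).$$
For $e\ge2\ell(\mu)$ this range contains all $i<\ell(\mu)/17$. By induction on $e$, we have $H_i(B_e;V_\mu(e-1))=0$ for such $i$ and all $e$.

Now take $e$ odd. Since $V_\mu$ is self-dual, the cohomology of $B_e$ vanishes in the same range. The ordered configuration space has a normal crossings compactification over $\mathbb Z[1/2]$, along which $\V_\mu$ is tame. So $H^i(U_e,\V_\mu)$ vanishes in characteristic $p$ as well. Finally, $\V_\mu$ is equivariant for the action of $c\in\mathbb G_m$ that dilates the roots about $a$ by $c^2$. This action contracts $\A^e$ to $(x-a)^e$, and so the stalk in question equals $H^i(U_e,\V_\mu)$ (see \cite{springer}).
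\end{proof}

Next we describe $\V$ near a degenerate polynomial. Let $z\in\Sym^n\PP^1(\overline\F_q)$, and suppose that $a\neq\infty$ occurs in $z$ with odd multiplicity $e$. Addition of divisors is \'etale at a pair of disjoint divisors. So on the strict henselization $X$ of $\Sym^n\PP^1$ at $z$ we have a factorization $D=WQ$, where $W$ has degree $e$ and specializes to $(x-a)^e$. Let $X^\circ$ be the part of $X$ lying over $U_n$. On $X^\circ$ we take $W$ and $Q$ to be monic.

\begin{lemma}\label{splitting}
On $X^\circ$ there is an isomorphism, compatible with the symplectic forms,
\begin{equation}\label{split}
\V(WQ)\cong\big(\V(W)\otimes\mathcal K\big)\oplus\V\big((x-a)Q\big),
\end{equation}
where $\mathcal K$ is the rank one sheaf defined by $\sqrt{Q(a)}$.

Moreover, let $Q_0$ be the product of $x-a$ over all the finite simple points $a$ of $z$, and let $S$ be the factor of $D$ that specializes to the remaining part of $z$. Then $\V(D)\cong\V(SQ_0)$ on $X^\circ$.
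\end{lemma}

\begin{proof}
We first work over $\mathbb C$, in a small analytic neighbourhood of a divisor with the same multiplicities. The fibre of $\V(D)$ is $H^1_c$ of the complement of the roots of $D$ in $\mathbb C$, with coefficients in the local system of $\sqrt D$. Draw a small circle about $a$ that separates the roots of $W$ from those of $Q$. As $e$ is odd, the local system has monodromy $-1$ on this circle, and has no cohomology there. Thus $\V(D)$ is the orthogonal sum of an inner part and an outer part. Inside the circle $\sqrt{Q(x)/Q(a)}$ is single valued, also as a function of the parameters, so the inner part is $\V(W)\otimes\mathcal K$. Outside the circle the same is true of $\sqrt{W(x)/(x-a)}$, so the outer part is $\V((x-a)Q)$.

To pass to characteristic $p$, let $\mathcal X$ be the strict henselization of $\Sym^n\PP^1_{\mathbb Z}$ at $z$, and define $\mathcal X^\circ$ as before. Both sides of \eqref{split} are defined on $\mathcal X^\circ$. Ordering the roots within each cluster gives a Galois cover $\widetilde{\mathcal X}^\circ\to\mathcal X^\circ$, whose group $\Sigma$ is a product of symmetric groups. Both sides have pro-$2$ monodromy on this cover. They are therefore representations of the quotient $\Gamma$ of $\pi_1(\mathcal X^\circ)$ that is an extension of $\Sigma$ by the maximal pro-$2$ quotient of $\pi_1(\widetilde{\mathcal X}^\circ)$.

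Lift the points of $z$ to $\mathbb Z_p^{\mathrm{sh}}$, keeping $\infty$ and the multiplicities, and embed this ring in $\mathbb C$. The analytic local fundamental group at the lifted divisor maps to $\Gamma$. It is enough to show that its image is dense, since then \eqref{split} holds on $\mathcal X^\circ$ and can be restricted to $X^\circ$.

The image surjects onto $\Sigma$. By the Frattini argument, it remains to check that every nontrivial double cover of $\widetilde{\mathcal X}^\circ$ stays nontrivial analytically. Let $t_i$ be a local coordinate of the $i^{\text{th}}$ root. The scheme $\widetilde{\mathcal X}^\circ$ is obtained from a regular strictly henselian ring of odd residue characteristic by inverting the differences $t_i-t_j$ within each cluster, together with the $t_i$ in the cluster at $\infty$. This ring is factorial and its units are squares. Hence every double cover is given by the square root of a product of the inverted elements. These elements have independent winding numbers in the analytic neighbourhood, which proves the density.

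For the last assertion, apply \eqref{split} with $e=1$ to each finite simple point in turn.
\end{proof}

The last lemma turns the vanishing of cohomology into an estimate over a fixed field.

\begin{lemma}\label{degree}
Let $Y\subset\A^N$ be defined over $\F_q$ by at most $N$ equations of degree at most $2$. Let $E_1,\dots,E_t:\A^N\to\A^n$ and $\xi:\A^N\to\A^1$ be affine linear maps, and let $\lambda_1\le k$. Let $Y^\circ\subset Y$ be the set where all the $E_i$ lie in $U_n$, and suppose that
$$H^j_c\Big(Y^\circ,\ \bigotimes_i\V_\lambda(E_i)\otimes\Lc_\psi(\xi)\Big)=0\qquad\text{for }j>J,$$
where $\Lc_\psi$ is the Artin--Schreier sheaf. Then, with an absolute constant $C_0$,
$$\Big|\sum_{y\in Y(\F_q)}\psi(\xi(y))\prod_if_\lambda(E_i(y))\Big|\le C^nC_0^Nq^{J/2}.$$
\end{lemma}

\begin{proof}
Let $S(\nu)$ be the corresponding sum over $\F_{q^\nu}$. By the trace formula and Deligne's theorem \cite{deligne}, $S(\nu)=O(q^{\nu J/2})$ with a constant independent of $\nu$. We claim that $S(\nu)=\sum\pm\alpha^\nu$, with at most $C^nC_0^N$ terms. The lemma follows from the claim: after cancelling equal terms of opposite sign, each remaining $\alpha$ gives a pole of $\sum_\nu S(\nu)u^\nu$, and so $|\alpha|\le q^{J/2}$.

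Let $\rho_m(D)$ count the solutions of $b^2-D=fh$ with $f$ monic of degree $m$ and $d(b)<m$. For square-free $D$, a comparison of Euler factors shows that
$$\Lc(u,\chi_D)=\frac{1-qu}{1-qu^2}\sum_m\rho_m(D)u^m.$$
Combine this with \eqref{bm} and \eqref{cauchy} below. We see that $\spc_\lambda(\Theta_D)$ is a sum of at most $C^n$ terms $\pm q^{c/2}\rho_{m_1}(D)\cdots\rho_{m_k}(D)$, with $c\in\mathbb Z$ and $m_j\le n+k$. The list of terms is the same over every field. Also, the equation $bD'+hD=1$ with $d(b)<n$ has exactly one solution if $D$ is square-free, and none otherwise.

Thus $S(\nu)$ is a sum of at most $C^n$ terms $\pm q^{c\nu/2}S'(\nu)$. Each $S'(\nu)$ is an exponential sum with a linear phase, over a variety given by at most $N+Cn$ equations of degree at most $2$ in at most $N+Cn$ variables. By the bounds of Bombieri \cite{bombieri} and Katz \cite[Theorem 12]{katz}, the number of Frobenius eigenvalues in such a sum is at most an absolute constant raised to the number of variables and equations. This proves the claim.
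\end{proof}

\subsection{Outline of the proof}
We expand $L(1/2,\chi_D)^k$ in the functions $f_\lambda$. When $|\lambda|$ is at most a small multiple of $n$, the function $f_\lambda$ is a short Dirichlet polynomial on $\Hy_n$, and all of its correlations can be evaluated directly. This is done in section \ref{main} and produces the main term.

For the remaining $\lambda$ we divide the frequencies $\xi$ into major and minor arcs. In section \ref{minor} we show that any product of translates of $f_\lambda$ has small Fourier coefficients on the minor arcs. The reason is that, near most points at infinity, the sheaf is locally constant in a direction in which the phase varies. In section \ref{major} we bound the Fourier coefficients of $f_\lambda$ itself on the major arcs. There we apply the weak Lefschetz theorem to a very special linear subspace, all of whose points have a root of high multiplicity, and then use Lemma \ref{stability}. Because there are few major arcs, these two estimates allow an induction on the order of the Gowers norm, which is carried out in section \ref{pfgowers}. Theorems \ref{patterns} and \ref{phases} are deduced in section \ref{last}.

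\subsection{Setup of the problem}
For $D\in\M_n$ and $m\in\mathbb Z_{\ge0}^k$, define $b_m(D)$ by
\begin{equation}\label{bm}
\prod_{i<j}(y_j-y_i)\prod_{i\le j}(1-y_iy_j)\prod_{j=1}^k\Lc\Big(\frac{y_j}{\sqrt q},\chi_D\Big)=\sum_mb_m(D)y^m,
\end{equation}
and write $|m|=\sum_jm_j$. Then $b_m(D)$ is a linear combination of symbols $(D/f)$ with $d(f)\le|m|$, and the absolute values of the coefficients sum to $O(q^{|m|/2})$.

Suppose that $D\in\Hy_n$ and that all $m_j<g+k$. The first two products in \eqref{bm} form the Weyl denominator of $\Sp_{2k}$, up to a monomial. The dual Cauchy identity for symplectic groups \cite[Lemma 4]{bg} shows that $b_m(D)=0$ unless the $m_j$ are distinct, and that in that case
\begin{equation}\label{cauchy}
b_m(D)=\pm f_\lambda(D),\qquad\{m_1,\dots,m_k\}=\{\lambda'_j+k-j:1\le j\le k\}.
\end{equation}
Here $\lambda'$ is the conjugate partition, and the sign depends only on $m$. Every $\lambda$ with $\lambda_1\le k$ and $\ell(\lambda)\le g$ occurs, and $|m|=|\lambda|+k(k-1)/2$. We have
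\begin{equation}\label{sup}
|f_\lambda(D)|\le2^{kn}\qquad\text{and}\qquad f_\lambda(D)\ll q^{\epsilon n}.
\end{equation}
The first bound holds because $V_\lambda$ is contained in the $k^{\text{th}}$ tensor power of the exterior algebra of the standard representation. The second follows from \eqref{lindelof} and Cauchy's estimate.

Put
$$\pi(z)=\prod_jz_j\prod_{i<j}(z_i^2-z_j^2),\qquad w_k(m)=\frac{\pi(g+k-m_1,\dots,g+k-m_k)}{k!\prod_{j=1}^k(2j-1)!}.$$
Then for $D\in\Hy_n$ we have
\begin{equation}\label{expansion}
L\big(\tfrac12,\chi_D\big)^k=\sum_{0\le m_1,\dots,m_k<g+k}w_k(m)\,b_m(D).
\end{equation}
Indeed, multiply \eqref{bm} by $\prod_jy_j^{-g-k}$ and put $y_j=e^{-z_j}$. By the functional equation the left side is odd in each $z_j$, and it equals $2^k\pi(z)L(1/2,\chi_D)^k$ plus terms of higher degree. Now apply $\pi(\partial/\partial z)$ at $z=0$, using $\pi(\partial/\partial z)\pi(z)=k!\prod_j(2j-1)!$.

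\section{Main term}\label{main}
In this section $q$ is any odd prime power. Fix a pattern $D_1,\dots,D_t$ and exponents $k_1,\dots,k_t$, and take variables $y_{ij}$ with $1\le i\le t$ and $1\le j\le k_i$. Let $\E_P$ be the average over $(D,H_1,\dots,H_r)$ in the $P$--adic completion of $\F_q[x]^{r+1}$. Define $\mathcal A(y)=\prod_P\mathcal A_P(y)$, where
$$\mathcal A_P(y)=\prod_i\prod_{j\le j'}\Big(1-\frac{(y_{ij}y_{ij'})^{d(P)}}{|P|}\Big)\cdot\E_P\prod_i\mathbf 1_{P^2\nmid D_i}\prod_j\Big(1-\Big(\frac{D_i}P\Big)\frac{y_{ij}^{d(P)}}{\sqrt{|P|}}\Big)^{-1}.$$
In the average, the terms of odd degree vanish, as we see by multiplying all the variables by a non-residue. Any two of the $D_i$ are independent and uniformly distributed. It follows that $\mathcal A_P(y)=1+O(|P|^{-3/2})$ when all $|y_{ij}|\le q^{1/8}$. For $\mathbf m=(m^{(1)},\dots,m^{(t)})$ with $m^{(i)}\in\mathbb Z_{\ge0}^{k_i}$, define $c(\mathbf m)$ by
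$$\mathcal A(y)\prod_i\prod_{j<j'}(y_{ij'}-y_{ij})=\sum_{\mathbf m}c(\mathbf m)y^{\mathbf m}.$$
By Cauchy's estimate,
\begin{equation}\label{cbound}
c(\mathbf m)\ll q^{-|\mathbf m|/8}.
\end{equation}

\begin{lemma}\label{short}
If $|\mathbf m|\le n/(5t)$, then
$$\E_{D\in\M_n,\,H\in\Po_n^r}\prod_{i=1}^t\mu^2(D_i)\,b_{m^{(i)}}(D_i)=c(\mathbf m)+O(q^{-n/(10t)}).$$
\end{lemma}

\begin{proof}
We have $\prod_P(1-u^{d(P)}/|P|)=1-u$. Hence $c(\mathbf m)$ is the same average taken over the profinite completion of $\F_q[x]^{r+1}$. In both averages we write
$$\prod_i\mu^2(D_i)=\sum_{A}\mu(A)I_A,$$
where $I_A$ indicates that for every $P\mid A$, some $D_i$ is divisible by $P^2$. If $d(A)\le n/4$, then $I_A\prod_ib_{m^{(i)}}(D_i)$ is a sum of periodic functions whose moduli have degree at most $n$. Its two averages are therefore equal.

It remains to bound the terms with $d(A)>n/4$. In the profinite average, $\sum_A|\mu(A)|I_A$ over these $A$ has mean at most $\sum_At^{\omega(A)}|A|^{-2}\ll q^{-n/5}$. In the finite average, this sum is $O(q^{\epsilon n})$ by the divisor bound. It vanishes unless some $D_i$ is divisible by the square of a polynomial of degree greater than $n/(4t)$, an event of probability $O(q^{-n/(4t)})$. Since $\prod_ib_{m^{(i)}}\ll q^{|\mathbf m|/2}$, the total error is $O(q^{|\mathbf m|/2-n/(5t)})$.
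\end{proof}

We can now define the polynomial in Theorem \ref{patterns}:
\begin{equation}\label{R}
R(2g+1)=\sum_{\mathbf m}c(\mathbf m)\prod_{i=1}^tw_{k_i}(m^{(i)}).
\end{equation}
The sum runs over all $\mathbf m$ and converges by \eqref{cbound}.

\begin{lemma}\label{leading}
The polynomial $R$ has degree $\sum_ik_i(k_i+1)/2$ and leading coefficient
$$\mathcal A(1,\dots,1)\prod_{i=1}^t\prod_{j=1}^{k_i}\frac{j!}{(2j)!}>0.$$
\end{lemma}

\begin{proof}
Let $v(y)=\prod_{j<j'}(y_{j'}-y_j)$, in $k$ variables. As a polynomial in $n$, $\pi(g+k-m)$ has leading term $2^{-k}v(m)n^{k(k+1)/2}$. To sum the coefficients of a power series against $v(m)$, we apply $v(y\,\partial/\partial y)$ and set $y=(1,\dots,1)$. The order of this operator equals the order of vanishing of $v(y)$ at that point. So when it is applied to $v(y)$ times another function, all derivatives fall on $v(y)$, and they give $\prod_{j\le k}j!$. Doing this for each $i$ proves the formula. Every factor $\mathcal A_P(1,\dots,1)$ is positive, and the product converges absolutely.
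\end{proof}

\begin{remark}
For $t=1$, the product of factorials equals $1/24$ when $k_1=2$ and $1/2880$ when $k_1=3$, as in \cite{florea23}.
\end{remark}

\section{Evaluating the error from the minor arcs}\label{minor}
Identify $\Po_n$ with the binary forms of degree $n-1$, and let $0\le\rho<n$ be an integer. We call $\xi$ \emph{$\rho$--major} if it vanishes on all multiples of some nonzero binary form of degree $\rho$ over $\overline\F_q$, and \emph{$\rho$--minor} otherwise. The condition is linear in the form, so the form may be taken over $\F_q$. In particular, at most $q^{2\rho+1}$ functionals are $\rho$--major.

\begin{lemma}\label{minorlemma}
Let $\lambda_1\le k$, let $H_1,\dots,H_t\in\Po_n$ be arbitrary, and put $F(D)=\prod_if_\lambda(D+H_i)$. If $\xi$ is $\rho$--minor, then
$$|\widehat F(\xi)|\le C^nq^{1/2-\rho/(4t)}.$$
\end{lemma}

We will bound the cohomological degree by the dimension of a bad locus at infinity. Sawin \cite{sawin} used an argument of this kind for factorization functions in short intervals.

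\begin{proof}
Let $U\subset\A^n$ be the set where all the $D+H_i$ are square-free. Let $K$ be the extension by zero to $\A^n$ of
$$\bigotimes_i\V_\lambda(D+H_i)\otimes\Lc_\psi(\xi(D-x^n))[n].$$
This is a perverse sheaf. Let $\iota:\A^n\to\PP^n$ be the inclusion.

For a divisor $z$ on the hyperplane at infinity, let $S_z$ be what remains of $z$ when its finite simple points are removed, and let $b(z)=\deg S_z$. Such a divisor has at most $n-b(z)/2$ distinct finite points. Hence the closed set $B=\{z:tb(z)>\rho\}$ has dimension at most $n-\rho/(2t)$. We claim that
\begin{equation}\label{clean}
(R\iota_*K)_z=0\qquad\text{for all $z$ at infinity with }z\notin B.
\end{equation}

By smooth base change we may work on the cone $\A^{n+1}\setminus\{0\}$ of polynomials $G$ of degree at most $n$, at a point $G_0$ above $z$. Let $w$ be the coefficient of $x^n$ in $G$, and let $y=\xi(G-wx^n)$. Then $D+H_i$ has the same divisor as $G+wH_i$, and the phase is $y/w$. Put $b=b(z)$ and
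$$X=\{(G,S_1,\dots,S_t)\in\A^{n+1}\times(\Sym^b\PP^1)^t:\ S_i\text{ divides }G+wH_i\text{ for all }i\},$$
where divisibility refers to binary forms of degree $n$. At $G_0$ we have $w=0$, and $S_z$ is disjoint from $z-S_z$. So $X\to\A^{n+1}$ is \'etale at the point $x_0=(G_0,S_z,\dots,S_z)$.

Let $N=\infty+S_1+\dots+S_t$, a divisor of degree $tb+1\le n$. Restriction of $G$ to $N$ is a surjection from the trivial bundle of rank $n+1$ on $(\Sym^b\PP^1)^t$ onto the bundle with fibres $H^0(N,\mathcal O(n))$. Both $w$ and the equations of $X$ depend only on this restriction. Thus $X$ is the preimage of a closed subscheme $Z$ of the second bundle, and $w$ is a function on $Z$. The map $X\to Z$ is an affine bundle, whose fibres are cosets of the space of forms divisible by $N$. At $x_0$, that space consists of the elements of $\Po_n$ divisible by $tS_z$. Since $tb\le\rho$ and $\xi$ is $\rho$--minor, $\xi$ does not vanish on it. Therefore the map
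$$X\longrightarrow Z\times\A^1$$
with second coordinate $y$ is smooth at $x_0$.

By Lemma \ref{splitting}, on the strict henselization at $x_0$ we have $\V_\lambda(D+H_i)\cong\V_\lambda(S_iQ_0)$, with $Q_0$ constant. There, membership in $U$ also depends only on the $S_i$. So $K$ is locally the pullback of $\mathcal F\otimes\Lc_\psi(y/w)$, for a complex $\mathcal F$ on $Z'=\{w\ne0\}\subset Z$. Let $\iota':Z'\times\A^1\to Z\times\A^1$ be the inclusion. By smooth base change, \eqref{clean} follows from
$$\iota'_!\big(\mathcal F\otimes\Lc_\psi(y/w)\big)\xrightarrow{\ \sim\ }R\iota'_*\big(\mathcal F\otimes\Lc_\psi(y/w)\big).$$
To see this, push $\mathcal F$ forward along the closed immersion $Z'\to Z\times\A^1$ given by $1/w$. Up to a shift, the two sides above are the Fourier transforms of this complex relative to $Z$, with and without compact supports. These transforms agree by \cite[Th\'eor\`eme 1.3.1.1]{laumon}. This proves \eqref{clean}.

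The cone of $\iota_!K\to R\iota_*K$ is now supported on $B$ and lies in perverse degrees at most $0$. So it has no hypercohomology in degrees above $\dim B$. By Artin's theorem, $H^j(\A^n,K)=0$ for $j>0$. It follows that $H^j_c(\A^n,K)=0$ for $j>n-\rho/(2t)+1$. We conclude by applying Lemma \ref{degree} with $Y=\A^n$ and $J=2n-\rho/(2t)+1$.
\end{proof}

\section{Evaluating the error from the major arcs}\label{major}

\begin{lemma}\label{majorlemma}
Let $\lambda_1\le k$, let $\ell=\ell(\lambda)\ge20$, and let $\rho\le\ell/4$. If $\xi$ is $\rho$--major, then, with an absolute constant $C_1$,
$$|\widehat{f_\lambda}(\xi)|\le C^nq^{C_1\rho-\ell/68}.$$
\end{lemma}

\subsection{Reduction to multiplicative twists}
There are a monic polynomial $M$ and an integer $i\ge0$, with $d(M)+i=\rho$, such that $\xi(D-x^n)$ depends only on $D\bmod M$ and on the $i$ coefficients of $D$ that follow the leading one. Let $\mathbf J$ be the connected commutative algebraic group of dimension $\rho$ whose points over a field $F\supset\F_q$ are
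$$(F[x]/M)^\times\times\big(1+x^{-1}F[x^{-1}]\big)/x^{-i-1}.$$
A monic polynomial $E$ coprime to $M$ has a class $[E]=(E,Ex^{-d(E)})\in\mathbf J$, and $[EE']=[E][E']$.

Write a square-free $D$ as $D_0E$ with $D_0=\gcd(D,M)$, so that $E$ is coprime to $M$. The phase depends only on $D_0$ and $[E]$, for which there are at most $(2q)^\rho$ choices. Fix a square-free $D_0\mid M$ and a class $c\in\mathbf J(\F_q)$. Let $n'=n-d(D_0)$, and let $U'\subset\A^{n'}$ be the space of monic square-free $E$ coprime to $M$. Consider the pullback of the Lang isogeny,
$$Y^\circ=\{(E,u)\in U'\times\mathbf J:\ \operatorname{Fr}(u)\,c=u\,[E]\}.$$
Then
\begin{equation}\label{lang}
\sum_{(E,u)\in Y^\circ(\F_q)}f_\lambda(D_0E)=|\mathbf J(\F_q)|\sum_{[E]=c}f_\lambda(D_0E).
\end{equation}
Over $\overline\F_q$, the cohomology of $Y^\circ$ with coefficients in $\V_\lambda(D_0E)$ is the direct sum of the cohomology groups of $U'$ with coefficients in
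$$\mathcal G_\theta=\V_\lambda(D_0E)\otimes\Lc_\theta([E]).$$
Here $\theta$ runs over the characters of $\mathbf J(\F_q)$, and $\Lc_\theta$ is the associated rank one lisse sheaf on $\mathbf J$. It satisfies $\Lc_\theta(uu')\cong\Lc_\theta(u)\boxtimes\Lc_\theta(u')$.

\begin{lemma}\label{vanishing}
We have $H^j(U',\mathcal G_\theta)=0$ for $j<\ell/34$.
\end{lemma}

\begin{proof}
Let $\iota:U'\to\PP^{n'}$ be the inclusion, so that $R\iota_*\mathcal G_\theta[n']$ is perverse. Choose $a\in\overline\F_q$ with $M(a)\neq0$. Put $h=\lfloor\ell/10\rfloor$, and let $e_0$ be the odd integer with $e_0+2h\in\{n'-1,n'\}$. The polynomials
$$(x-a)^{e_0}\,T\big((x-a)^2\big),\qquad d(T)\le h,$$
form a linear subspace $\Lambda\subset\PP^{n'}$ of dimension $h$. Its complement is a union of $n'-h$ affine open sets. By Artin's theorem, $H^j_c(\PP^{n'}\setminus\Lambda,R\iota_*\mathcal G_\theta)=0$ for $j\le h$. Hence the restriction map
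$$H^j(U',\mathcal G_\theta)=H^j(\PP^{n'},R\iota_*\mathcal G_\theta)\longrightarrow H^j(\Lambda,R\iota_*\mathcal G_\theta)$$
is injective for $j\le h$. It is therefore enough to show that the stalks of $R^j\iota_*\mathcal G_\theta$ on $\Lambda$ vanish for $j<\ell/34$.

At any point of $\Lambda$, the root $a$ has an odd multiplicity $e\ge e_0$, and $n-e\le\rho+2h+1\le\ell/2$. \'Etale locally we can write $E=WQ$, with $W$ near $(x-a)^e$. The inclusion $\iota$ then becomes the product of $U_e\to\A^e$ and an open immersion in the variable $Q$. We have $\Lc_\theta([E])\cong\Lc_\theta([W])\boxtimes\Lc_\theta([Q])$, and the first factor is lisse at $(x-a)^e$. By Lemma \ref{splitting}, on the strict henselization we get
$$\mathcal G_\theta\cong\bigoplus_\mu\V_\mu(W)\boxtimes\mathcal F_\mu(Q),$$
for certain lisse sheaves $\mathcal F_\mu$. The sum is over those $V_\mu$ that occur in the restriction of $V_\lambda$ to $\Sp_{e-1}$.

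In the branching from $\Sp_{2m}$ to $\Sp_{2m-2}$, every constituent $V_\mu$ of $V_\lambda$ has $\mu_j\ge\lambda_{j+2}$ \cite[Theorem 8.1.5]{gw}. So the number of parts drops by at most $2$ at each step, and $\ell(\mu)\ge\ell-(n-e)\ge\ell/2$. The K\"unneth formula and Lemma \ref{stability} now show that the stalk vanishes in degrees less than $\ell/34$.
\end{proof}

\subsection{Proof of Lemma \ref{majorlemma}}
By Lemma \ref{vanishing} and Poincar\'e duality, $H^j_c(Y^\circ,\V_\lambda(D_0E))=0$ for $j>2n-\ell/34$. Let $Y$ be defined like $Y^\circ$, but without the square-free condition. Add variables for the inverse of $u$ modulo $M$. For each coordinate of $u$, add $O(\log q)$ further variables that compute its $q^{\text{th}}$ power by repeated squaring and multiplication. This presents $Y$ by at most $N$ equations of degree at most $2$ in $N$ variables, where $N\le n+O(\rho\log q)$ and the implied constant is absolute. By Lemma \ref{degree}, the sum \eqref{lang} is at most $C^nq^{O(\rho)}q^{n-\ell/68}$, again with an absolute implied constant. Summing over $D_0$ and $c$ finishes the proof. \qed

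\section{Proof of Theorem \ref{gowers}}\label{pfgowers}
Let $m$ correspond to $\lambda$ as in \eqref{cauchy}, and write $N_s=\|f_\lambda\|_{U^s}^{2^s}$.

First suppose that $|m|\le n/(5\cdot4^s)$. We apply Lemma \ref{short} to the pattern $D+\omega\cdot H$, $\omega\in\{0,1\}^s$. Together with \eqref{cbound}, it gives
$$N_s\ll q^{-2^s|m|/8}+q^{-n/(10\cdot2^s)}\ll q^{-2^s|\lambda|/8},$$
as required.

Otherwise $\ell=\ell(\lambda)\ge|\lambda|/k\ge n/(6k\cdot4^s)$ and $\ell\ge20$, provided that $n$ is large, which we may assume. For $\sigma\ge2$ we have
$$N_\sigma=\E_{h\in\Po_n^{\sigma-2}}\sum_\xi|\widehat{\Delta_hf_\lambda}(\xi)|^4.$$
The function $\Delta_hf_\lambda$ is a product of $2^{\sigma-2}$ translates of $f_\lambda$, and it is bounded by $C^n$ in view of \eqref{sup}. On the minor arcs we use Lemma \ref{minorlemma} and Parseval's identity. For $\sigma\le s$ and any $\rho<n$, this gives
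\begin{equation}\label{step}
N_\sigma\le C^n\Big(q^{1-\rho/2^{\sigma-1}}+q^{2\rho+1}\max_{\xi\ \rho\text{--major}}\E_h|\widehat{\Delta_hf_\lambda}(\xi)|^2\Big).
\end{equation}

When $\sigma=2$, Lemma \ref{majorlemma} bounds the maximum by $C^nq^{2C_1\rho-\ell/34}$. Taking $\rho$ to be a small multiple of $\ell$, we find that $N_2\le C^nq^{C-c_2\ell}$ for an absolute constant $0<c_2<1$.

When $\sigma\ge3$, we expand the square. For every $\xi$,
$$\E_h|\widehat{\Delta_hf_\lambda}(\xi)|^2=\E_{h'\in\Po_n}\psi(\xi(h'))\,\|\Delta_{h'}f_\lambda\|_{U^{\sigma-2}}^{2^{\sigma-2}}\le N_{\sigma-1}.$$
This is a simple instance of degree lowering, in the sense of Peluse and Prendiville \cite{pp}. If $N_{\sigma-1}\le C^nq^{C-c_{\sigma-1}\ell}$, we take $\rho=\lfloor c_{\sigma-1}\ell/4\rfloor$ in \eqref{step} and obtain $N_\sigma\le C^nq^{C-c_\sigma\ell}$ with $c_\sigma=c_{\sigma-1}/2^{\sigma+1}$.

By induction, $N_s\le C^nq^{C-cn}$, where $c=c_s/(6k\cdot4^s)$. Neither $C$ nor $c$ depends on $q$. So for $q\ge C^{2/c}$ we have $N_s\ll q^{-cn/2}$. Since $|\lambda|\le kn$, Theorem \ref{gowers} follows. \qed

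\section{Proofs of Theorems \ref{patterns} and \ref{phases}}\label{last}
We may assume that $s\ge2$. Let $F_k(D)=L(1/2,\chi_D)^k$ on $\Hy_n$, and let $F_k=0$ on the rest of $\M_n$. For $0\le Y\le g$, use \eqref{expansion} to write
$$F_k=F_k^\flat+F_k^\sharp,\qquad F_k^\flat(D)=\mu^2(D)\sum_{|m|\le Y}w_k(m)b_m(D).$$
The sum in \eqref{expansion} has $n^{O(1)}$ terms, and $w_k(m)\ll n^{O(1)}$. By \eqref{cauchy}, \eqref{sup} and Theorem \ref{gowers},
\begin{equation}\label{sharp}
\|F_k^\sharp\|_{U^s}\ll n^{O(1)}q^{-\delta Y},\qquad\|F_k^\flat\|_\infty+\|F_k^\sharp\|_\infty\ll q^{\epsilon n}.
\end{equation}

\subsection{Linear patterns}
We recall the generalized von Neumann inequality (compare \cite{gt}). For a pattern of order at most $s$, real functions $G_1,\dots,G_t$ and any index $i$,
\begin{equation}\label{neumann}
\Big|\E\prod_jG_j(D_j)\Big|\le\|G_i\|_{U^s}\prod_{j\ne i}\|G_j\|_\infty.
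\end{equation}
To prove it, choose for each class $\nu$ a vector $v_\nu\in\F_q^{r+1}$ at which $D_i$ equals $1$ and the forms in the class vanish. Translate $(D,H)$ by $\sum_\nu h_\nu v_\nu$ and average over $h_\nu\in\Po_n$. The factors in class $\nu$ do not depend on $h_\nu$, so one application of the Cauchy--Schwarz inequality for each $\nu$ removes them.

Take $Y=n/(5t^2)$. By \eqref{sharp} and \eqref{neumann}, we may replace each $F_{k_i}$ by $F^\flat_{k_i}$, at the cost of an error $O(q^{-\delta n/(6t^2)})$. Lemma \ref{short} applies to every remaining term, and gives
$$\E\prod_iF^\flat_{k_i}(D_i)=\sum_{|m^{(1)}|,\dots,|m^{(t)}|\le Y}c(\mathbf m)\prod_iw_{k_i}(m^{(i)})+O\big(n^{O(1)}q^{-n/(10t)}\big).$$
By \eqref{cbound}, the sum on the right differs from $R(n)$ by $O(n^{O(1)}q^{-Y/8})$. Together with Lemma \ref{leading}, this proves Theorem \ref{patterns}. \qed

\subsection{Polynomial phases}
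Multiplication by a phase of degree less than $s$ does not change the $U^s$ norm. Hence $|\E F_k^\sharp\phi|\le\|F_k^\sharp\|_{U^s}$.

In $F_k^\flat$ we replace $\mu^2(D)$ by $\sum_{A^2\mid D,\,d(A)\le Y}\mu(A)$. This changes $\mu^2$ by $O(q^{-Y})$ in the mean, and so changes $\E F_k^\flat\phi$ by $O(n^{O(1)}q^{-Y/2})$. Next we expand in additive characters. For the condition $A^2\mid D$, the absolute values of the coefficients sum to $1$. For the symbol $(D/f)$, they sum to at most $|f|^{1/2}$. For the modified $F_k^\flat$ they therefore sum to $O(n^{O(1)}q^{2Y})$. Altogether,
$$\E F_k\phi\ll n^{O(1)}\big(q^{-\delta Y}+q^{-Y/2}+q^{2Y}\eta\big).$$
Choose $Y$ so that $q^Y=\eta^{-1/4}$. Parseval's identity gives $\eta\ge q^{-n/2}$, so $Y\le n/8$, which is admissible. This proves Theorem \ref{phases}. \qed

\begin{thebibliography}{99}

\bibitem{at} S.~A. Altu\u{g} and J.~Tsimerman, \emph{Metaplectic Ramanujan conjecture over function fields with applications to quadratic forms}, Int. Math. Res. Not. (2014), 3465--3558.

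\bibitem{ak1} J.~C. Andrade and J.~P. Keating, \emph{The mean value of $L(\frac12,\chi)$ in the hyperelliptic ensemble}, J. Number Theory 132 (2012), 2793--2816.

\bibitem{ak2} J.~C. Andrade and J.~P. Keating, \emph{Conjectures for the integral moments and ratios of $L$-functions over function fields}, J. Number Theory 142 (2014), 102--148.

\bibitem{bbd} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{bdpw} J.~Bergstr\"om, A.~Diaconu, D.~Petersen and C.~Westerland, \emph{Hyperelliptic curves, the scanning map, and moments of families of quadratic $L$-functions}, arXiv:2302.07664.

\bibitem{bl} P.-Y. Bienvenu and T.~H. L\^e, \emph{Linear and quadratic uniformity of the M\"obius function over $\F_q[t]$}, Mathematika 65 (2019), 505--529.

\bibitem{bombieri} E.~Bombieri, \emph{On exponential sums in finite fields, II}, Invent. Math. 47 (1978), 29--39.

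\bibitem{bg} D.~Bump and A.~Gamburd, \emph{On the averages of characteristic polynomials from classical groups}, Comm. Math. Phys. 265 (2006), 227--274.

\bibitem{cfkrs} J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem{deligne} P.~Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{florea23} A.~Florea, \emph{The second and third moment of $L(1/2,\chi)$ in the hyperelliptic ensemble}, Forum Math. 29 (2017), 873--892.

\bibitem{florea4} A.~Florea, \emph{The fourth moment of quadratic Dirichlet $L$-functions over function fields}, Geom. Funct. Anal. 27 (2017), 541--595.

\bibitem{fkm} \'E.~Fouvry, E.~Kowalski and Ph.~Michel, \emph{An inverse theorem for Gowers norms of trace functions over $\F_p$}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 277--295.

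\bibitem{gw} R.~Goodman and N.~R. Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{gt} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{katz} N.~M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. 7 (2001), 29--44.

\bibitem{laumon} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem{ma} Z.~Y. Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\F_q[t]$}, arXiv:2606.26440.

\bibitem{mpprw} J.~Miller, P.~Patzt, D.~Petersen and O.~Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.

\bibitem{pp} S.~Peluse and S.~Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, arXiv:1903.02592.

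\bibitem{sawin} W.~Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021), 997--1026.

\bibitem{springer} T.~A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 271--282.

\bibitem{wang} V.~Y. Wang, \emph{Notes on zeta ratio stabilization}, arXiv:2402.01214.

\end{thebibliography}

\end{document}
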